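\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Convex--concave multi--time Hamilton--Jacobi equations]
{An elementary proof of rigidity for convex--concave\\
multi--time Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini and Zavidovique showed that a multi--time Hamilton--Jacobi equation
on the torus has only trivial viscosity solutions when its Hamiltonians $H$
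and $G$ are such that $H$ and $-G$ are Tonelli. We derive their theorem from
Jensen's inequality and a maximum principle, without weak KAM theory or
representation formulas.
\end{abstract}

\maketitle

\section*{Introduction}

A Hamiltonian $H$ on $\T^n\times\R^n$ defines an evolution equation,
$\partial_tu+H(x,D_xu)=0$, and a family of stationary ones, $H(x,D_xu)=c$.
Solutions of the former usually develop corners in finite time. The viscosity
solutions of Crandall and Lions \cite{CL} provide a way of continuing them
for all positive times.

Given a second Hamiltonian $G$, one may look for a single function that
evolves according to $H$ in a time $t$ and according to $G$ in another time
$s$. This is the \emph{multi--time Hamilton--Jacobi equation}
\begin{equation}\label{MT}\tag{MT}
\begin{cases}
\partial_tu+H(x,D_xu)=0&\text{in }(0,+\infty)^2\times\T^n,\\
\partial_su+G(x,D_xu)=0&\text{in }(0,+\infty)^2\times\T^n,\\
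u(0,0,\cdot)=u_0&\text{on }\T^n.
\end{cases}
\end{equation}
For convex coercive Hamiltonians, systems of this type were solved by Lions
and Rochet \cite{LR} when there is no dependence on $x$, and by Barles and
Tourin \cite{BT} when the Poisson bracket $\{H,G\}$ vanishes. Extensions can
be found in \cite{MR,Jin}. Cardin and Viterbo \cite{CV} removed the convexity
assumption by working with variational solutions. Davini and Zavidovique
\cite{DZ} then showed that it cannot be removed for viscosity solutions: if
$H$ and $-G$ are Tonelli, \eqref{MT} is solvable only when $u_0$ is a
$C^{1,1}$ solution of stationary equations for both $H$ and $G$.

The argument of \cite{DZ}, which is the only one we know of, is a short
deduction from substantial results. The semiconcavity produced by the
Lax--Oleinik semigroup is used to show that $u$ is $C^{1,1}$ in $x$. Two
results of \cite{Fa} show that the graph of $D_xu$ is carried by the
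Hamiltonian flow. The decisive step is Fathi's theorem
\cite[Theorem 6.4.1]{Fa} that an exact Lagrangian graph whose forward images
remain graphs is invariant. That theorem rests in turn on the large--time
convergence of the semigroup \cite{Fa98}; see \cite{CT} for recent results
in the same circle of ideas.

The aim of this note is to prove the theorem of \cite{DZ} directly from the
definition of viscosity solution, using none of these results. Let $v$ be an
average of translates of $u$. By Jensen's inequality, $v$ is almost a
subsolution of the first equation and almost a supersolution of the second,
and the defect in either equation controls the variance of the gradients that
were averaged. Where $v-u$ is nearly extremal, one of the two defects is
small. Averaging along a segment, we obtain a bound for the second derivative
of $u$ in the direction of that segment. The bound is finite in the space
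directions and zero in the time directions, so a single estimate yields both
regularity and stationarity.

Several of the ingredients have a history. Playing the convexity of $H$
against the concavity of $G$ is the idea of \cite{DZ}. Mollifying a solution
and keeping the variance term in Jensen's inequality is a device used by
Evans and Gomes \cite{EG}. Lemma \ref{touch} below is a two--sided relative of
the Barron--Jensen characterization of solutions \cite{BJ}. Solutions that are
reversible in time were studied in \cite{BCJS}, and the $C^{1,1}$ regularity
of $C^1$ solutions in \cite{Fa03}. Strict convexity and the maximum principle
were used to control time derivatives by Barles and Souganidis \cite{BS}, see
also \cite{BIM}. Our contribution is the comparison of $u$ with its averages
on segments, Proposition \ref{segment}.

The note is arranged in two sections and an appendix. Section \ref{prelim}
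fixes the terminology and records two classical facts. Section \ref{main sec}
contains the theorem and its proof. So that nothing has to be taken from
\cite{DZ}, the Appendix proves the standard Lipschitz estimate for solutions.

\section{Preliminaries}\label{prelim}

Functions on $\T^n$ are identified with periodic functions on $\R^n$. A
Hamiltonian $F:\T^n\times\R^n\to\R$ is \emph{Tonelli} if it is $C^2$, the
matrix $\partial^2_{pp}F$ is positive definite everywhere, and
$F(x,p)/|p|\to+\infty$ as $|p|\to\infty$. By convexity and compactness, this
limit is uniform in $x$. From now on, $H$ and $-G$ are Tonelli.

\subsection{Viscosity solutions}
We write $z=(t,s,x)$, $Q=(0,+\infty)^2\times\R^n$ and
$\nabla=(\partial_t,\partial_s,D_x)$. For a $C^1$ function $\phi$ we set
\[
\cH\phi:=\partial_t\phi+H(x,D_x\phi),\qquad
\cG\phi:=\partial_s\phi+G(x,D_x\phi).
\]
A \emph{viscosity solution} of \eqref{MT} is a continuous function $u$ on
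$[0,+\infty)^2\times\T^n$, with $u(0,0,\cdot)=u_0$, that has the following
property for every $C^1$ function $\phi$. Both $\cH\phi$ and $\cG\phi$ are
$\le0$ at the local maxima of $u-\phi$ in $Q$, and both are $\ge0$ at its local
minima in $Q$. The definition for a single equation is analogous. We write
$S^t_H$ and $S^s_G$ for the solution operators of the two single equations.

We use the first properties of this notion freely, see
\cite[Chapter II]{BCD}. A $C^1$ solution is a viscosity solution. A viscosity
solution satisfies the equations wherever it is differentiable. The extrema in
the definition may be assumed strict, by adding a quadratic term to $\phi$.
Strict extrema persist under locally uniform convergence, so locally uniform
limits of solutions are solutions.

The next fact is well known and depends only on coercivity. It is proved in
the Appendix.

\begin{proposition}\label{lip}
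If $u_0$ is Lipschitz, every viscosity solution of \eqref{MT} is Lipschitz on
$[0,+\infty)^2\times\T^n$.
\end{proposition}

\subsection{Invariant graphs}
If $F$ or $-F$ is Tonelli, the level sets of $F$ are compact. Hence the system
$\dot x=\partial_pF$, $\dot p=-\partial_xF$ has a complete flow $(\varphi^t_F)$.
The following is the classical link between this flow and the stationary
equation.

\begin{lemma}\label{graph}
Let $w\in C^{1,1}(\T^n)$. The graph of $Dw$ is invariant under $(\varphi^t_F)$
if and only if $e(x):=F(x,Dw(x))$ is constant.
\end{lemma}

\begin{proof}
The function $e$ is Lipschitz. On the set $A$ of full measure where $Dw$ is
differentiable, $De=\partial_xF+D^2w\,\partial_pF$. If the graph is invariant,
the orbit starting above $x\in A$ satisfies $p(t)=Dw(x(t))$. Differentiating at
$t=0$ gives $De(x)=0$, so $e$ is constant.

Conversely, let $e$ be constant, and let $(\psi^t)$ be the flow of the Lipschitz
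vector field $\partial_pF(x,Dw(x))$. Each $\psi^t$ is bi--Lipschitz, so by
Fubini's theorem almost every $x$ satisfies $\psi^t(x)\in A$ for almost every
$t$. For such an $x$, the Lipschitz curve $p(t)=Dw(\psi^t(x))$ satisfies
$\dot p=D^2w\,\partial_pF=-\partial_xF$ almost everywhere. Thus
$\varphi_F^t(x,Dw(x))=\big(\psi^t(x),Dw(\psi^t(x))\big)$, and this extends to
all $x$ by continuity.
\end{proof}

\section{The multi--time equation}\label{main sec}

Here is the result of Davini and Zavidovique \cite[Theorem 2.1]{DZ}.

\begin{theorem}\label{main}
Let $H$ and $-G$ be Tonelli Hamiltonians on $\T^n\times\R^n$ and let
$u_0:\T^n\to\R$ be Lipschitz. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{MT} has a viscosity solution;
\item[(ii)] $u_0$ is $C^{1,1}$, and there are constants $c_H,c_G$ such that
$H(x,Du_0)=c_H$ and $G(x,Du_0)=c_G$ on $\T^n$;
\item[(iii)] $u_0$ is $C^{1,1}$, and the graph of $Du_0$ is invariant under
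the Hamiltonian flows of $H$ and $G$.
\end{itemize}
When they hold, the solution is unique and, for all $t,s\ge0$,
\[
u(t,s,\cdot)=u_0-tc_H-sc_G=S^t_H\circ S^s_Gu_0=S^s_G\circ S^t_Hu_0 .
\]
\end{theorem}

\begin{remark}
The statement in \cite{DZ} includes the hypothesis $\{H,G\}=0$, which is not
used in either proof.
\end{remark}

In the next three statements, $u$ is a viscosity solution of \eqref{MT} with
Lipschitz constant $L$, and $C$ denotes positive constants depending only on
$H$, $G$ and $L$. By Rademacher's theorem,
\begin{equation}\label{ae}
\nabla u=\Gamma(x,D_xu)\quad\text{a.e. in }Q,\qquad\text{where}\quad
\Gamma(x,p):=\big(-H(x,p),-G(x,p),p\big).
\end{equation}
By a \emph{kernel} we mean a smooth, even, compactly supported probability
density on $\R^2\times\R^n$. We fix kernels $\rho_\eps$ supported in the ball of
radius $\eps$, and we set $u_\eps:=\rho_\eps*u$.

We begin with Jensen's inequality.

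\begin{lemma}\label{jensen}
Let $\rho$ be a kernel supported in $\R^2\times\{|\xi|\le r\}$, let $v:=\rho*u$,
and let $z=(t,s,x)$ satisfy $z+\operatorname{supp}\rho\subset Q$. Set
\[
W(z):=\int\big|\nabla u(z+\zeta)-\Gamma(x,D_xv(z))\big|^2\rho(\zeta)\,d\zeta .
\]
If $\delta\ge0$ and either $\cH v(z)\ge-\delta$ or $\cG v(z)\le\delta$, then
\[
|\cH v(z)|^2+|\cG v(z)|^2\le W(z)\le C(r^2+\delta).
\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz, since the vector whose norm appears in
$W(z)$ has mean $(\cH v(z),\cG v(z),0)$.

On $\R^n\times\{|p|\le L\}$ the second derivatives of $H$ are bounded and
$\partial_{pp}^2H$ is uniformly positive definite. Taylor's formula, with the
mixed term absorbed by Young's inequality, gives $\theta>0$ such that
\[
H(x+\xi,q)\ge H(x,p)+\partial_xH(x,p)\cdot\xi+\partial_pH(x,p)\cdot(q-p)
+\theta|q-p|^2-C|\xi|^2
\]
for $|p|,|q|\le L$. We may assume that the same holds for $-G$. Take $\xi$ to be
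the space component of $\zeta$, $q=D_xu(z+\zeta)$ and $p=D_xv(z)$, and integrate
against $\rho$. The linear terms have mean zero. By \eqref{ae}, the left--hand
side has mean $-\partial_tv(z)$ for $H$, and $\partial_sv(z)$ for $-G$. Hence
\[
\theta\int|q-p|^2\rho\,d\zeta\le Cr^2+\min\{-\cH v(z),\,\cG v(z)\}
\le Cr^2+\delta .
\]
Finally $\nabla u(z+\zeta)=\Gamma(x+\xi,q)$ for almost every $\zeta$, and
$|\Gamma(x+\xi,q)-\Gamma(x,p)|^2\le C(r^2+|q-p|^2)$.
\end{proof}

As a first consequence, all four viscosity inequalities are equalities.

\begin{lemma}\label{touch}
If $\phi$ is $C^1$ and $u-\phi$ has a local maximum or minimum at $z\in Q$,
then $\cH\phi(z)=\cG\phi(z)=0$.
\end{lemma}

\begin{proof}
We may assume that the extremum is strict. Then $u_\eps-\phi$ has critical
points $z_\eps\to z$, so $\cH u_\eps(z_\eps)\to\cH\phi(z)$ and
$\cG u_\eps(z_\eps)\to\cG\phi(z)$. At a minimum $\cH\phi(z)\ge0$, and at a
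maximum $\cG\phi(z)\le0$. In both cases Lemma \ref{jensen} applies to $u_\eps$
at $z_\eps$, with $r=\eps$ and some $\delta=\delta_\eps\to0$. It shows that both
limits are zero.
\end{proof}

We can now compare $u$ with its average on a segment.

\begin{proposition}\label{segment}
For every $Y=(h,k,y)\in\R\times\R\times\R^n$ and every $z=(t,s,x)$ with $t>|h|$
and $s>|k|$,
\begin{equation}\label{key}
\left|\frac12\int_{-1}^1u(z+\lambda Y)\,d\lambda-u(z)\right|\le C\,|Y|\,|y| .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps,\delta>0$ and $\sigma\in\{1,-1\}$. Set $a=|h|+\eps$, $b=|k|+\eps$ and,
on the region $\{t>a,\ s>b\}$, define
\[
v(z):=\frac12\int_{-1}^1u_\eps(z+\lambda Y)\,d\lambda,\qquad
\beta(z):=t+s+\frac1{t-a}+\frac1{s-b}.
\]
Then $v=\rho*u$ for the kernel
$\rho=\frac12\int_{-1}^1\rho_\eps(\cdot-\lambda Y)\,d\lambda$, to which Lemma
\ref{jensen} applies with $r=|y|+\eps$.

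Since $v-u$ is bounded and periodic in $x$, the function
$\sigma(v-u)-\delta\beta$ attains its maximum at a point $\bar z$ of this open
region. Lemma \ref{touch}, with $\phi=v-\sigma\delta\beta$, gives
\[
\cH v(\bar z)=\sigma\delta\,\partial_t\beta(\bar z),\qquad
\cG v(\bar z)=\sigma\delta\,\partial_s\beta(\bar z).
\]
Both derivatives of $\beta$ are at most $1$. So $\cG v(\bar z)\le\delta$ if
$\sigma=1$, and $\cH v(\bar z)\ge-\delta$ if $\sigma=-1$. In either case Lemma
\ref{jensen} yields $W(\bar z)\le C(r^2+\delta)$.

Let $P=\Gamma(\bar x,D_xv(\bar z))$, where $\bar x$ is the space component of
$\bar z$, and let $f(\lambda)=u_\eps(\bar z+\lambda Y)-\lambda P\cdot Y$. Then
\begin{align*}
|v(\bar z)-u_\eps(\bar z)|
&=\left|\frac12\int_{-1}^1\big(f(\lambda)-f(0)\big)\,d\lambda\right|
\le\frac12\int_{-1}^1|f'(\lambda)|\,d\lambda\\
&\le|Y|\int|\nabla u(\bar z+\zeta)-P|\,\rho(\zeta)\,d\zeta
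\le|Y|\sqrt{W(\bar z)} .
\end{align*}
As $\beta>0$ and $|u_\eps-u|\le L\eps$, every $z$ in the region satisfies
\[
\sigma(v-u)(z)-\delta\beta(z)\le\sigma(v-u)(\bar z)
\le L\eps+C|Y|\sqrt{(|y|+\eps)^2+\delta}.
\]
Let $\delta\to0$ and then $\eps\to0$. The two choices of $\sigma$ give
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{graph} shows that (ii) and (iii) are equivalent. If (ii) holds, then
$u_0-tc_H-sc_G$ is a $C^1$ solution of \eqref{MT}, which gives (i). Its
restrictions to fixed $s$ or fixed $t$ solve the single equations, so it equals
both $S^t_H\circ S^s_Gu_0$ and $S^s_G\circ S^t_Hu_0$.

Now let $u$ be any viscosity solution. It is Lipschitz by Proposition
\ref{lip}, so it satisfies \eqref{key}. This inequality passes to the smooth
functions $u_\eps$. Replacing $Y$ by $\mu Y$, dividing by $\mu^2$ and letting
$\mu\to0$, we get
\[
\big|\nabla^2u_\eps(z)\,Y\cdot Y\big|\le6C\,|Y|\,|y|
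\qquad\text{whenever }t,s>\eps .
\]
Taking $y=0$ shows that $u_\eps$ is affine in $(t,s)$. Taking $h=k=0$ shows that
$D_xu_\eps$ is $6C$--Lipschitz in $x$. Both properties pass to the limit $u$.
By continuity up to $t=s=0$,
\[
u(t,s,x)=u_0(x)-t\,c_H(x)-s\,c_G(x)
\]
for some functions $c_H$ and $c_G$. These are constant, because $u(t,s,\cdot)$
is $L$--Lipschitz however large $t$ and $s$ are. Hence $u_0$ is $C^{1,1}$, and
the two equations in \eqref{MT} read $H(x,Du_0)=c_H$ and $G(x,Du_0)=c_G$. This
proves (ii), and also the uniqueness of $u$.
\end{proof}

The non--existence example of \cite{DZ} follows at once.

\begin{corollary}
Let $H(x,p)=\frac12p^2+\cos(2\pi x)$ on $\T\times\R$ and let $G=-H$. Although
$\{H,G\}=0$, there is no Lipschitz datum for which \eqref{MT} has a viscosity
solution.
\end{corollary}

\begin{proof}
Otherwise $\frac12(u_0')^2=c_H-\cos(2\pi x)$ for a periodic $C^1$ function $u_0$.
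Evaluating at $x=0$ gives $c_H\ge1$. Then $u_0'$ has no zero in $(0,1)$,
contrary to Rolle's theorem.
\end{proof}

\appendix
\section{The Lipschitz estimate}

We prove Proposition \ref{lip} by the usual doubling of variables. Nothing in
this appendix is new. We first treat a single equation.

\begin{lemma}\label{single}
Let $F$ be continuous on $\T^n\times\R^n$, with $F(x,p)\to+\infty$ as
$|p|\to\infty$ uniformly in $x$. Let $w\in C([0,+\infty)\times\T^n)$ be a
viscosity solution of $\partial_tw+F(x,D_xw)=0$ for $t>0$. If $w(0,\cdot)$ is
$L_0$--Lipschitz, then $w$ is Lipschitz, with a constant depending only on $F$
and $L_0$.
\end{lemma}

\begin{proof}
Choose $M>0$ such that $|F(x,p)|\le M/2$ for $|p|\le L_0$, and $R>L_0$ such that
$F(x,p)>M$ for $|p|>R$. Write $|y|_\eps=\sqrt{\eps^2+|y|^2}$, and note that
$|y|/|y|_\eps\le1/2$ implies $|y|\le\eps$. Fix $T,\delta>0$. By periodicity,
\[
\Phi:=w(t,x)-w(t',x')-M|t-t'|_\eps-2R|x-x'|_\eps
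-\frac\delta{T-t}-\frac\delta{T-t'}
\]
attains its maximum on $([0,T)\times\R^n)^2$. At a maximum point put
$\alpha=M(t-t')/|t-t'|_\eps$ and $p=2R(x-x')/|x-x'|_\eps$. The viscosity
inequalities give
\begin{equation}\label{two}
\alpha+F(x,p)\le-\frac{\delta}{T^2}\ \text{ if }t>0,\qquad
\alpha+F(x',p)\ge\frac{\delta}{T^2}\ \text{ if }t'>0.
\end{equation}
If $t=0$ or $t'=0$, then $|p|\le L_0$, because $w(0,\cdot)$ is
$L_0$--Lipschitz. If $t>0$, then $F(x,p)\le M$. So $|p|\le R$ in all cases, and
therefore $|x-x'|\le\eps$.

For small $\eps$, the uniform continuity of $F$ on $\{|p|\le R\}$ prevents the
two inequalities in \eqref{two} from holding together. Thus $t=0$ or $t'=0$,
and $|F(\cdot,p)|\le M/2$. If the other time is positive, \eqref{two} gives
$|\alpha|\le M/2$. Hence $t,t'\le\eps$, and
$\limsup_{\eps\to0}\max\Phi\le0$ by the continuity of $w$. Letting $\eps\to0$
and then $\delta\to0$, we obtain
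\[
w(t,x)-w(t',x')\le M|t-t'|+2R|x-x'|
\]
for all $x,x'$ and all $t,t'<T$, where $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
Let $s_0>0$, and suppose that $u(\cdot,s_0,\cdot)-\phi$ has a strict local
maximum at $(t_0,x_0)$. Then $u-\phi-(s-s_0)^2/\eps$ has local maxima at points
that tend to $(t_0,s_0,x_0)$ as $\eps\to0$, and the added term does not appear in
the first equation. Minima are treated in the same way. So $u(\cdot,s_0,\cdot)$
solves the single equation with Hamiltonian $H$, and by stability this is also
true for $s_0=0$. Likewise, for every $t_0\ge0$, the function
$-u(t_0,\cdot,\cdot)$ solves the single equation with the coercive Hamiltonian
$-G(x,-p)$.

Lemma \ref{single}, applied to $u(\cdot,0,\cdot)$, shows that the functions
$u(t,0,\cdot)$ have a common Lipschitz constant. Applied to $-u(t,\cdot,\cdot)$,
it then shows that $u$ is Lipschitz in $(s,x)$, uniformly in $t$. Applied to
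$u(\cdot,s,\cdot)$, it finally shows that $u$ is Lipschitz in $t$, uniformly in
$(s,x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and
Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser,
Boston, 1997.

\bibitem{BIM} G. Barles, H. Ishii and H. Mitake, \emph{A new PDE approach to the
large time asymptotics of solutions of Hamilton--Jacobi equations},
arXiv:1210.7220.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{On the large time behavior of
solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 31 (2000),
925--939.

\bibitem{BT} G. Barles and A. Tourin, \emph{Commutation properties of semigroups
for first-order Hamilton--Jacobi equations and application to multi-time
equations}, Indiana Univ. Math. J. 50 (2001), 1523--1544.

\bibitem{BCJS} E. N. Barron, P. Cannarsa, R. Jensen and C. Sinestrari,
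\emph{Regularity of Hamilton--Jacobi equations when forward is backward},
Indiana Univ. Math. J. 48 (1999), 385--409.

\bibitem{BJ} E. N. Barron and R. Jensen, \emph{Semicontinuous viscosity
solutions for Hamilton--Jacobi equations with convex Hamiltonians}, Comm.
Partial Differential Equations 15 (1990), 1713--1742.

\bibitem{CV} F. Cardin and C. Viterbo, \emph{Commuting Hamiltonians and
Hamilton--Jacobi multi-time equations}, Duke Math. J. 144 (2008), 235--284.

\bibitem{CT} S. Charfi and I. Trifa, \emph{A multidimensional Birkhoff theorem
for some $C^0$ Lagrangians}, arXiv:2609.28373.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of
Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{DZ} A. Davini and M. Zavidovique, \emph{On the (non) existence of
viscosity solutions of multi-time Hamilton--Jacobi equations}, J. Differential
Equations 258 (2015), 362--378; arXiv:1312.1045.

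\bibitem{EG} L. C. Evans and D. Gomes, \emph{Effective Hamiltonians and
averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. 157 (2001),
1--33.

\bibitem{Fa98} A. Fathi, \emph{Sur la convergence du semi-groupe de
Lax--Oleinik}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 267--270.

\bibitem{Fa03} A. Fathi, \emph{Regularity of $C^1$ solutions of the
Hamilton--Jacobi equation}, Ann. Fac. Sci. Toulouse Math. (6) 12 (2003),
479--516.

\bibitem{Fa} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics},
preliminary version, 2008.

\bibitem{Jin} G. Jin, \emph{Commutation properties of semi-groups for contact
type Hamilton--Jacobi equation}, arXiv:2603.19650.

\bibitem{LR} P.-L. Lions and J.-C. Rochet, \emph{Hopf formula and multitime
Hamilton--Jacobi equations}, Proc. Amer. Math. Soc. 96 (1986), 79--84.

\bibitem{MR} M. Motta and F. Rampazzo, \emph{Nonsmooth multi-time
Hamilton--Jacobi systems}, Indiana Univ. Math. J. 55 (2006), 1573--1614.

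\end{thebibliography}

\end{document}
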